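\documentclass[aps,prl,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Kn}{\mathrm{Kn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Determining the Thermal Conductivity of a Unitary Fermi Gas\\ without a Hydrodynamic Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show how the density response of a normal unitary Fermi gas determines its thermal conductivity and shear viscosity without a fit to a hydrodynamic or relaxation model. For a general linear kinetic equation with detailed balance, the response at $N$ wavelengths yields closed-form lower bounds that hold at every Knudsen number $\Kn$ and every drive speed, subsonic or supersonic. When the Chapman-Enskog coefficients are finite, as in the unitary Boltzmann gas, the error of the bounds is of order $\Kn^{2N}$, whereas present models omit terms of order $\Kn^2$. A sum rule for a moving potential step removes the Knudsen corrections to all orders.
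\end{abstract}

\maketitle

Transport in a unitary Fermi gas~\cite{OHara} tests many-body theory with no adjustable parameters. The equation of state is known~\cite{Ku} and scale invariance forbids a bulk viscosity~\cite{Son}, so two coefficients govern the damping of density waves in the balanced normal phase: the shear viscosity $\eta$ and the thermal conductivity $\kappa_T$. Following a proposal of Zhang and Yu~\cite{ZhangYu}, Baird {\it et al.}~\cite{Baird} moved a periodic potential through a nearly uniform cloud at a speed $v$ and fitted the density with the Navier-Stokes equations. At $T/T_F=0.50$ they obtained
\begin{equation}
\kappa_T=1.14(17)\times\frac{15}{4}\frac{k_B}{m}\,\hbar n_0,
\end{equation}
where $m$ is the atom mass and $n_0$ the density. Their analysis took $\eta$ from other experiments and succeeded only for $v$ below the adiabatic sound speed $c_0$.

Later experiments used sound resonances, Bragg spectra, thermography and the free decay of a density grating~\cite{Patel,LiScience,Yan,Wang,ZhangSpin}. Li, Huang and Thomas~\cite{Li} went beyond the Navier-Stokes equations by assigning one relaxation time $\tau_\eta$ to the stress and another, $\tau_\kappa$, to the heat current. This is still a closure, since it drops the coupling between these two currents and all higher moments. The dropped terms change the damping at relative order $\Kn^2$, where $\Kn=q\ell_0$, $q=2\pi/\lambda$ is the wavenumber and $\ell_0=\tau_\eta\sqrt{k_BT/m}$. In refs.~\cite{Baird,Li}, $\Kn$ lies between about $0.15$ and $0.45$. The collision operator of the degenerate gas is not known well enough to calculate the correction.

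In this Letter, we obtain $\kappa_T$ and $\eta$ from the density response without knowing the collision operator. At fixed drive speed, the wavelength dependence of the response is described by a positive measure, whose total weight is a known combination of $\eta$ and $\kappa_T$. From this we derive lower bounds that are valid at any $\Kn$ and converge to the exact coefficients. With two wavelengths, they are already exact for the uniform-gas models of refs.~\cite{Baird,Li}. We then show that the number of excess atoms carried by a moving step gives the same combination, with no correction at any order in $\Kn$. The proofs are in the Supplemental Material.

We consider a uniform gas in a weak potential $\delta U(z,t)$. Its deviation from equilibrium is a vector $\phi(z,t)$ in a Hilbert space, for example a function of the atomic momentum, which obeys
\begin{equation}
\partial_t\phi+V\partial_z(\phi+u\,a_1)=-L\phi,\qquad u=\frac{\delta U}{mc_T^2}.
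\label{eq:kin}
\end{equation}
Here $c_T=c_0\sqrt{c_V/c_P}$ is the isothermal sound speed, with $c_V$ and $c_P$ the heat capacities per particle. The velocity operator $V$ is self-adjoint and odd under $z\to-z$. The collision operator $L\geq0$ is bounded, even, and self-adjoint, as detailed balance requires. Its null space is spanned by orthonormal density, momentum and temperature modes $a_1,a_2,a_3$, with $\delta n/n_0=\langle a_1,\phi\rangle$. The conservation laws read
\begin{gather}
Va_1=c_Ta_2,\qquad Va_2=c_Ta_1+b\,a_3+\Pi,\nonumber\\
Va_3=b\,a_2+J,
\label{eq:cons}
\end{gather}
where $b^2=c_0^2-c_T^2$. The stress $\Pi$ and the heat current $J$ are orthogonal to the $a_i$. They define the static transport coefficients, which we take to be finite and nonzero,
\begin{equation}
\begin{split}
D_\eta&\equiv\frac{4\eta}{3n_0m}=\langle\Pi,L^{-1}\Pi\rangle,\\
D_\kappa&\equiv\frac{\kappa_T}{n_0c_V}=\langle J,L^{-1}J\rangle.
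\end{split}
\label{eq:kubo}
\end{equation}

Eq.~\ref{eq:kin} is the form taken by the linearized Boltzmann equation, with or without Pauli blocking and in-medium cross sections, and by its moment truncations~\cite{Grad}. It allows any equation of state and any spectrum of relaxation times. The model of ref.~\cite{Li} is the five-dimensional case with $\langle\Pi,VJ\rangle=0$, and the Navier-Stokes model is its limit $\tau_\eta,\tau_\kappa\to0$. Our lower bounds need no further assumption on $L$. For the equalities and error estimates we also assume that the gas is {\it regular}, meaning that each order of the Chapman-Enskog hierarchy can be solved. The series need not converge and $L$ need not have a gap. Finite moment systems and the unitary Boltzmann gas are regular.

For a drive $\delta U\propto e^{iq(z-vt)}$ with $q,v>0$, the amplitude and phase of the steady response define a complex diffusivity $\cD$ through
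\begin{equation}
\frac{\delta n}{n_0}=-\frac{\delta U/m}{c_0^2-v^2-iqv\,\cD(q,v)}.
\label{eq:resp}
\end{equation}
The Fourier transform of a free decay curve gives the same function for all $v$ at once. Our first result is that, for each $v$, there is a positive measure $\rho_v$ of signed lengths $\ell$, independent of $q$, such that
\begin{equation}
\cD(q,v)=\int_{-\infty}^{\infty}\frac{d\rho_v(\ell)}{1+iq\ell}.
\label{eq:rep}
\end{equation}
Its total weight is at most
\begin{equation}
D(v)=\frac{4\eta}{3n_0m}+\frac{c_0^2}{v^2}\left(\frac{1}{c_V}-\frac{1}{c_P}\right)\frac{\kappa_T}{n_0}.
\label{eq:D}
\end{equation}
For a regular gas the weight equals $D(v)$ and all moments of $\rho_v$ are finite. The value $D(c_0)$ is the sound diffusivity. The values at any two speeds, which may both be supersonic, determine $\eta$ and $\kappa_T$.

Now suppose that $d_j=\cD(q_j,v)$ is measured at $N$ distinct wavenumbers and one speed. We form the Pick matrix
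\begin{equation}
K_{jk}=\frac{q_jd_j+q_kd_k^*}{q_j+q_k}.
\label{eq:pick}
\end{equation}
Then $K\geq0$, which is a test of eq.~\ref{eq:kin} itself, and
\begin{equation}
D(v)\geq D_N\equiv\max_{x\in\mathbb{C}^N}\left[2\,\mathrm{Re}\,x^\dagger d-x^\dagger Kx\right].
\label{eq:bound}
\end{equation}
For invertible $K$, $D_N=d^\dagger K^{-1}d$, so that $D_1=|d_1|^2/\mathrm{Re}\,d_1$. No better bound follows from eq.~\ref{eq:rep}, because a positive measure of weight $D_N$ reproduces the data. For a regular gas,
\begin{equation}
0\leq D(v)-D_N\leq\int\prod_{j=1}^N\frac{q_j^2\ell^2}{1+q_j^2\ell^2}\,d\rho_v(\ell).
\label{eq:err}
\end{equation}
The error is therefore $O(\Kn^{2N})$. It also tends to zero as $N\to\infty$ for any bounded sequence of wavenumbers, even if none is in the hydrodynamic regime. If $\rho_v$ is concentrated on at most $N$ points, the error vanishes. The models of refs.~\cite{Baird,Li} each have at most two points, as does Grad's thirteen-moment model~\cite{Grad}. Hence $D_2$ is exact for all three, with no fit for the relaxation times.

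The slow-drive limit isolates $\kappa_T$. It is conveniently measured by the area under the decay curve of a grating that is released from equilibrium,
\begin{equation}
A(q)=\int_0^\infty dt\,\frac{\delta n(q,t)}{\delta n(q,0)}.
\label{eq:area}
\end{equation}
Let $K^A$ be the matrix of eq.~\ref{eq:pick} with $d_j$ replaced by $A(q_j)$, and let $\alpha_N$ be the minimum of $x^\dagger K^Ax$ subject to $\sum_jx_j/q_j=1$. We find
\begin{equation}
\kappa_T\geq\kappa_N\equiv\frac{n_0(c_P-c_V)}{\alpha_N}.
\label{eq:kN}
\end{equation}
For a regular gas, $\kappa_T/\kappa_N=1+O(\Kn^{2N})$, and $\kappa_N\to\kappa_T$ for any bounded sequence of wavenumbers. With two wavelengths, the bound is
\begin{equation}
\kappa_T\geq\kappa_2=n_0(c_P-c_V)\,\frac{q_1^{-2}-q_2^{-2}}{A(q_1)-A(q_2)},
\label{eq:k2}
\end{equation}
with equality in the three models above. Neither the viscosity, the relaxation times, nor the strength of the potential enters.

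Finite-wavelength data with nonzero error bars cannot give an upper bound without more information. An added stress mode contributing $D'/(1-iqv\tau')$ to $\cD$ raises $D(v)$ by $D'$, yet becomes invisible as $\tau'\to\infty$. One further length suffices. If $\int\ell^{2N}d\rho_v\leq\bar\ell^{\,2N}D(v)$ and $\delta\equiv\prod_j(q_j\bar\ell)^2<1$, eq.~\ref{eq:err} gives $D_N\leq D(v)\leq D_N/(1-\delta)$.

A moving step contains all wavelengths and yields $D(v)$ directly. Let $\delta U=\delta U_0\,S(z-vt)$ for $t\geq0$, with $v>0$ and $v\neq c_0$, and let the gas start in equilibrium with the step. The profile $S$ decreases from $1$ to $0$ over a finite distance, which may be shorter than the mean free path. We subtract the ideal-fluid response and count the atoms that remain near the front during a run of duration $t_f$,
\begin{multline}
\mathcal{N}=\int\frac{dt}{t_f}\,h\!\left(\frac{t}{t_f}\right)\int dz\,w\!\left(\frac{z-vt}{t_f}\right)\\
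\times\left[\delta n(z,t)+\frac{n_0\,\delta U(z,t)}{m(c_0^2-v^2)}\right].
\label{eq:N}
\end{multline}
The smooth weight $h$ has unit integral and is supported in $[1/2,1]$. The smooth window $w(\xi)$ equals $1$ near $\xi=0$ and has zero integral, which removes any uniform background. Its support lies in $|\xi|<\frac12\min(v,|v-c_0|)$, which excludes the sound and entropy fronts launched at $t=0$. For a regular gas and every positive integer $r$,
\begin{equation}
\mathcal{N}=\frac{n_0\,\delta U_0}{m}\,\frac{v\,D(v)}{(c_0^2-v^2)^2}+O(t_f^{-r}).
\label{eq:sum}
\end{equation}
The Burnett terms and all higher gradient terms cancel, so the error falls faster than any power of the Knudsen number $\ell_0/(vt_f)$ of the run. The leading term is independent of the shape of the step and of any symmetric imaging blur of finite range. Runs at two speeds thus give both $\eta$ and $\kappa_T$.

To compare with the earlier models, we use a classical gas with a relaxation-time collision operator and $\tau_\kappa=3\tau_\eta/2$~\cite{Shakhov}, keeping all velocity moments. Matching the area $A(q)$ of either earlier model to this gas, even with the exact $\eta$ supplied, gives an apparent conductivity with $\kappa_T/\kappa_{\rm app}=1+\frac85\Kn^2+O(\Kn^4)$. Without knowledge of $\eta$, our bounds satisfy
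\begin{equation}
\begin{split}
1&\leq\kappa_T/\kappa_2\leq1+22\,\Kn_1^2\Kn_2^2,\\
1&\leq\kappa_T/\kappa_3\leq1+142\,\Kn_1^2\Kn_2^2\Kn_3^2
\end{split}
\label{eq:ex}
\end{equation}
for all $\Kn_j=q_j\ell_0$. Take $\ell_0=1\,\mu$m and the wavelengths $40.0$, $31.3$ and $22.7\,\mu$m of ref.~\cite{Li}. Then $\kappa_T/\kappa_{\rm app}$ exceeds unity by at least $2.7\%$, $3.3\%$ and $1.9\%$, and $\kappa_T/\kappa_3$ by at most $1.1\%$. The numerical gain is modest at these wavelengths, but doubling them reduces the last figure by a factor of $64$. A fit to the whole decay curve would have a different bias from $\kappa_{\rm app}$.

The known sign of the error also bears on existing data. Li {\it et al.} report fit parameters with negligible wavelength dependence at $T/T_F\simeq0.30$. To the extent that their fitted curves reproduce the areas, eq.~\ref{eq:k2} makes their $\kappa_T$ a lower limit for every model of the form of eq.~\ref{eq:kin}. Corrections to the closure could then move the result toward the larger prediction of ref.~\cite{Frank}, but not toward the smaller prediction of ref.~\cite{Zhou}.

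Several ingredients of our analysis have precedents. Transport coefficients were related to long-wavelength limits and spatial moments of correlation functions in refs.~\cite{Helfand,KadanoffMartin}. Positive spectral measures give bounds for composites and for advective diffusion~\cite{Bergman,Avellaneda}, and the extremal problem in eq.~\ref{eq:bound} is classical~\cite{Akhiezer}. Thermal gratings are used to infer phonon mean free paths~\cite{Minnich,Chiloyan}, and variational bounds are known for slow electron flow through a static potential~\cite{Lucas}. Closest in framework are the works of Gavassino~\cite{Gavassino} and Serantes~\cite{Serantes}, who use equations like eq.~\ref{eq:kin} to bound diffusivities from limits on signal speeds and relaxation spectra. The new results here are eqs.~\ref{eq:rep} and~\ref{eq:D}, the resulting bounds in terms of measured densities alone, and the finite-time sum rule, eq.~\ref{eq:sum}.

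In conclusion, we have shown that the density response bounds and determines the static transport coefficients for any drive speed, without a closure or an external value of the viscosity. We report no new measurement. The results assume a uniform background and eq.~\ref{eq:kin}, which we have not derived from the many-body Hamiltonian. They also require linear response, $\delta U_0\ll m|c_0^2-v^2|$ for a step. The ratio of these energies was about $0.8$ in the supersonic run of ref.~\cite{Baird}, so a supersonic measurement will need a weaker or faster drive. Noise will limit the useful $N$, but its effect is easy to propagate: for each fixed $x$, the bracket in eq.~\ref{eq:bound} is a valid lower bound that is linear in the $d_j$ and $d_j^*$.

\widetext
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplemental Material}

Here we prove the representation of the response, the bounds and the step sum rule, and work out the example quoted in the main text.

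\subsection{Kinetic linear response of a normal gas}

\subsubsection{Assumptions}

Inner products are antilinear in the first argument. Let $P$ project on the span of $a_1,a_2,a_3$, and let $Q=1-P$. Since $P$ has finite rank and the $a_i$ lie in the domain of $V$, the operator $V_\perp=QVQ$ is self-adjoint on the range of $Q$. Under $z\to-z$, the vectors $a_1,a_3,\Pi$ are even and $a_2,J$ are odd. For $Y=QY$ we write
\begin{equation}
\|Y\|_-^2=\langle Y,L^{-1}Y\rangle=\sup_{s>0}\,\langle Y,(L+s)^{-1}Y\rangle.
\end{equation}
Steady responses are defined by switching on the drive as $e^{st}$, and areas by inserting $e^{-st}$ in eq.~\ref{eq:area}, with $s\to0^+$. Our statements about them apply at every $q$ for which this limit exists.

For a Boltzmann equation with equilibrium distribution $f_0(\varepsilon)$, we set $\delta f=-f_0'\,mc_T^2\phi$ and take the inner product with the normalized weight $-f_0'$, on functions symmetric about the $z$ axis. Then $a_1=1$ and $V=p_z/m$. Using $\partial n/\partial\mu=n_0/(mc_T^2)$, the linearized equation is eq.~\ref{eq:kin}, and eq.~\ref{eq:kubo} gives the Chapman-Enskog coefficients.

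We call the gas regular if there is a subspace $\cC$ of the domain of $V$ that contains the $a_i$, is mapped into itself by $V$, and contains a solution $\psi=Q\psi\equiv L^{-1}QY$ of $L\psi=QY$ for each $Y\in\cC$. This is automatic in finite dimensions. For the relaxation-time operator below, the polynomials form such a space.

The unitary Boltzmann gas has an isotropic collision kernel proportional to the inverse relative speed, so $L$ is bounded but has no gap. Theorem 1.1 of ref.~\cite{Jiang}, for kernel exponent $-1$, gives the following in units $m=k_BT=1$. If $0<\beta<1/4$, $Y=QY$ and $|Y|\leq C(1+p)^{-3}e^{\beta p^2}$, then $|L^{-1}Y|\leq C'(1+p)\,e^{\beta p^2}$. Hence this gas is regular, with $\cC$ the functions that are $O(e^{\beta p^2})$ for every $\beta>0$.

\subsubsection{Resolvent relations}

Let $B$ be self-adjoint and $s>0$. As $(L+s)^{1/2}$ is bounded with a bounded inverse, $\Lambda=(L+s)^{-1/2}B(L+s)^{-1/2}$ is self-adjoint, and
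\begin{equation}
R\equiv(L+s+iqB)^{-1}=(L+s)^{-1/2}(1+iq\Lambda)^{-1}(L+s)^{-1/2}.
\end{equation}
The spectral theorem for $\Lambda$ gives a positive measure $\mu_s$, independent of $q$, with
\begin{equation}
\langle Y,RY\rangle=\int\frac{d\mu_s(\ell)}{1+iq\ell},\qquad\int d\mu_s=\langle Y,(L+s)^{-1}Y\rangle.
\label{eq:spec}
\end{equation}
On the range of $Q$ it also gives a bound that is uniform in $q$ and $s$,
\begin{equation}
|\langle Y',RY\rangle|\leq\|Y'\|_-\|Y\|_-.
\label{eq:unif}
\end{equation}

Suppose that the gas is regular and that $B$ maps $Q\cC$ into itself. For $Y\in Q\cC$, we have $RY=L^{-1}Y-R(s+iqB)L^{-1}Y$. Iterating $r$ times and using eq.~\ref{eq:unif}, we obtain, for $Y,Y'\in Q\cC$ and bounded $q$,
\begin{equation}
\langle Y',RY\rangle=\sum_{k<r}(-iq)^k\langle L^{-1}Y',(BL^{-1})^kY\rangle+O(q^r)+O(s),
\label{eq:series}
\end{equation}
with constants independent of $q$ and $s$.

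We will also use a standard fact about moments. If $\mu\geq0$ and $\int d\mu/(1+q^2\ell^2)$ has an asymptotic series $\sum_k(-q^2)^k\mu_{2k}$ as $q\to0$, then $\int\ell^{2k}d\mu=\mu_{2k}$ for all $k$. Indeed, if this holds for $k<r$, subtracting those terms leaves $(-q^2)^r\int\ell^{2r}d\mu/(1+q^2\ell^2)$, and monotone convergence gives the case $k=r$.

\subsubsection{Response to a moving periodic potential}

Take $u\propto e^{iq(z-\tilde vt)}$ with $\tilde v=v+is/q$, and write $\phi=\sum_i\phi_ia_i+\psi$ with $\psi=Q\phi$. Eqs.~\ref{eq:kin} and~\ref{eq:cons} become
\begin{gather}
\tilde v\phi_1=c_T\phi_2,\qquad
\tilde v\phi_2=c_T(\phi_1+u)+b\,\phi_3+\langle\Pi,\psi\rangle,\qquad
\tilde v\phi_3=b\,\phi_2+\langle J,\psi\rangle,
\label{eq:three}\\
[L+iq(V_\perp-\tilde v)]\,\psi=-iq(\phi_2\Pi+\phi_3J).
\end{gather}
Eliminating $\phi_3$ from the last equation gives
\begin{equation}
\psi=-iq\phi_2\,\tilde R\left(\Pi+\frac{b}{\tilde v}J\right),\qquad
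\tilde R=\left[L+s+iq\left(V_\perp-v+\frac{|J\rangle\langle J|}{\tilde v}\right)\right]^{-1}.
\end{equation}
We insert this in the second of eqs.~\ref{eq:three} and use $\phi_2=\tilde v\phi_1/c_T$ and $c_T^2+b^2=c_0^2$, to find
\begin{equation}
(c_0^2-\tilde v^2-iq\tilde v\,\tilde{\cD})\,\phi_1=-c_T^2u,\qquad
\tilde{\cD}=\left\langle\Pi+\frac{b}{\tilde v^*}J,\ \tilde R\left(\Pi+\frac{b}{\tilde v}J\right)\right\rangle.
\end{equation}
This is eq.~\ref{eq:resp}, with $\cD=\lim_{s\to0}\tilde{\cD}$. Now define
\begin{equation}
X=\Pi+\frac{b}{v}J,\qquad B=V_\perp-v+\frac{|J\rangle\langle J|}{v}.
\end{equation}
At fixed $v$, $B$ is self-adjoint and independent of $q$. This is the reason for comparing wavelengths at a common speed. With $\gamma=iq(1/\tilde v-1/v)=O(s)$, we have $\tilde R=R-\gamma R|J\rangle\langle J|R/(1+\gamma\langle J,RJ\rangle)$. Eq.~\ref{eq:unif} then shows that $\tilde{\cD}=\langle X,RX\rangle+O(s)$.

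We apply eq.~\ref{eq:spec} with $Y=X$. The cross terms between $\Pi$ and $J$ vanish by parity, so the weight of $\mu_s$ is at most
\begin{equation}
\|X\|_-^2=D_\eta+\frac{b^2}{v^2}D_\kappa=D(v).
\label{eq:X}
\end{equation}
By Helly's selection theorem, $\mu_s$ converges vaguely along some sequence $s\to0$ to a positive measure $\rho_v$ of weight at most $D(v)$. Since $1/(1+iq\ell)$ is continuous and vanishes at infinity, the integrals converge for every $q>0$. This proves eq.~\ref{eq:rep}.

For a regular gas, the coefficients $\langle L^{-1}X,(BL^{-1})^kX\rangle$ in eq.~\ref{eq:series} are real. The real part of that equation therefore gives an asymptotic series in $q^2$ for $\int d\rho_v/(1+q^2\ell^2)$, beginning with $D(v)$. Hence $\rho_v$ has weight $D(v)$ and finite moments of all orders.

If the range of $Q$ is two-dimensional, $\Lambda$ has at most two eigenvalues and $\rho_v$ has at most two points. In particular, for the model of ref.~\cite{Li}, $V_\perp=0$, $L\Pi=\Pi/\tau_\eta$ and $LJ=J/\tau_\kappa$, so that
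\begin{equation}
\cD=\frac{D_\eta}{1-iqv\tau_\eta}+\frac{b^2D_\kappa/v^2}{1+iq(D_\kappa/v-v\tau_\kappa)}.
\end{equation}
Setting $\tau_\eta=\tau_\kappa=0$ gives the Navier-Stokes result.

\subsubsection{Area under the decay curve}

In a static potential the equilibrium state is $\phi=-ua_1$. The normalized decay curve after release therefore has the Laplace transform
\begin{equation}
F(q,s)=\langle a_1,(s+L+iqV)^{-1}a_1\rangle.
\label{eq:F}
\end{equation}
For a general drive, $\Phi=\phi+ua_1$ obeys
\begin{equation}
(\partial_t+V\partial_z+L)\,\Phi=a_1\,\partial_tu.
\label{eq:Phi}
\end{equation}
Thus the response to a moving grating is $\delta n/n_0=-u\,[1+iqvF(q,0^+-iqv)]$, and the decay curve determines $\cD$.

Eliminating $a_1$ and $a_2$ in eq.~\ref{eq:F} gives
\begin{equation}
\frac{1}{F}=s+\frac{c_T^2q^2}{s+q^2M},\qquad M(q,s)=\langle ba_3+\Pi,(L+s+iqV')^{-1}(ba_3+\Pi)\rangle,
\end{equation}
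where $V'$ is the compression of $V$ to the orthogonal complement of $a_1$ and $a_2$. By eq.~\ref{eq:spec} with $B=V'$, we have $M=\int d\mu_s/(1+q^2\ell^2)$, since parity makes $\mu_s$ even. Also $A(q)=\lim_{s\to0}M/c_T^2$.

If the area is finite at $q_1$, the measures $d\mu_s/(1+q_1^2\ell^2)$ have bounded weight. They converge along a sequence $s\to0$ on the real line completed by a point at infinity, and the weight at that point produces a term proportional to $q^{-2}$. Hence
\begin{equation}
A(q)=\frac{\alpha}{q^2}+\int\frac{d\sigma(\ell)}{1+q^2\ell^2},
\label{eq:Arep}
\end{equation}
with $\sigma$ positive and even. For every $q>0$ the right side is the limit of $M/c_T^2$ along the sequence. Multiplied by $q^2$, it tends to $\alpha$ as $q\to0$, by dominated convergence.

To bound $\alpha$, we put $y=(L+s)^{-1/2}(ba_3+\Pi)$ and $y'=(L+s)^{1/2}a_3$. With $V'a_3=J$, the Cauchy-Schwarz inequality gives
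\begin{equation}
M=\langle y,(1+q^2\Lambda^2)^{-1}y\rangle\geq\frac{|\langle y,y'\rangle|^2}{\|y'\|^2+q^2\|\Lambda y'\|^2}\geq\frac{b^2}{s+q^2D_\kappa}.
\end{equation}
Therefore
\begin{equation}
\alpha\geq\frac{b^2}{c_T^2D_\kappa}=\frac{n_0(c_P-c_V)}{\kappa_T}.
\label{eq:alpha}
\end{equation}

For a regular gas we also eliminate $a_3$. We have $M=b\,\phi_3+\langle\Pi,\psi\rangle$, where $\phi_3$ and $\psi=Q\psi$ solve
\begin{equation}
s\phi_3+iq\langle J,\psi\rangle=b,\qquad(L+s+iqV_\perp)\psi+iq\phi_3J=\Pi.
\label{eq:Msys}
\end{equation}
Writing $R_{YY'}=\langle Y,(L+s+iqV_\perp)^{-1}Y'\rangle$, we find
\begin{equation}
M=R_{\Pi\Pi}+\frac{(b-iqR_{\Pi J})(b-iqR_{J\Pi})}{s+q^2R_{JJ}}.
\end{equation}
By eq.~\ref{eq:series} and parity, $R_{\Pi\Pi}$ and $R_{JJ}$ expand in even powers of $q$, while $R_{\Pi J}$ and $R_{J\Pi}$ expand in odd powers. The limit of $q^2M$ thus has an asymptotic series in $q^2$ that begins with $b^2/D_\kappa$. It follows that eq.~\ref{eq:alpha} is an equality, and that $\sigma$ has finite weight and finite moments.

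\subsection{Bounds on the transport coefficients}

\subsubsection{Finite drive speed}

Let $f_j(\ell)=1/(1+iq_j\ell)$. The identity $q_jf_j+q_kf_k^*=(q_j+q_k)f_jf_k^*$ and eq.~\ref{eq:rep} give $K_{jk}=\int f_jf_k^*\,d\rho_v$. Hence $K\geq0$, and
\begin{equation}
\int\Big|1-\sum_jx_j^*f_j\Big|^2d\rho_v=\int d\rho_v-2\,\mathrm{Re}\,x^\dagger d+x^\dagger Kx.
\label{eq:square}
\end{equation}
The left side is nonnegative and $\int d\rho_v\leq D(v)$, which proves eq.~\ref{eq:bound}.

By partial fractions, the functions $1-\sum_jx_j^*f_j$ are exactly the functions $Z(\ell)\prod_j(iq_jf_j)$ with $Z$ a monic polynomial of degree $N$. For a regular gas, minimizing eq.~\ref{eq:square} gives the exact error
\begin{equation}
D(v)-D_N=\min_Z\int|Z(\ell)|^2\prod_{j=1}^N\frac{q_j^2}{1+q_j^2\ell^2}\,d\rho_v(\ell).
\end{equation}
The choice $Z=\ell^N$ proves eq.~\ref{eq:err}, whose right side is at most $\prod_jq_j^2\int\ell^{2N}d\rho_v$. For bounded $q_j$, the integrand of eq.~\ref{eq:err} is at most one and tends to zero pointwise as $N\to\infty$, so $D_N\to D(v)$. If $\rho_v$ has at most $N$ points, we choose $Z$ to vanish on them and obtain $D_N=D(v)$.

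To prove optimality, let $E$ be the span of the $f_j$ in $L^2(\rho_v)$, and let $e$ be the projection of the constant function $1$ on $E$. Eq.~\ref{eq:square} shows that $\|e\|^2=D_N$. Since $\ell f_j$ is bounded, multiplication by $\ell$ followed by projection defines a Hermitian operator $\Lambda_E$ on $E$. Projecting $(1+iq_j\ell)f_j=1$ gives $(1+iq_j\Lambda_E)f_j=e$, so that
\begin{equation}
\langle e,(1+iq_j\Lambda_E)^{-1}e\rangle=\langle e,f_j\rangle=\langle1,f_j\rangle=d_j.
\end{equation}
The spectral measure of $\Lambda_E$ in the vector $e$ thus has weight $D_N$ and reproduces all $N$ data.

\subsubsection{Thermal conductivity}

Eq.~\ref{eq:Arep} and the evenness of $\sigma$ give $K^A_{jk}=\alpha/(q_jq_k)+\int f_jf_k^*\,d\sigma$. For $\sum_jx_j/q_j=1$, then,
\begin{equation}
x^\dagger K^Ax=\alpha+\int\Big|\sum_jx_j^*f_j\Big|^2d\sigma\geq\alpha.
\end{equation}
With eq.~\ref{eq:alpha}, this proves eq.~\ref{eq:kN}. The constraint states that $\sum_jx_j^*f_j\sim1/(i\ell)$ for large $\ell$. Equivalently, $\sum_jx_j^*f_j=-iZ(\ell)\prod_j(iq_jf_j)$ with $Z$ monic of degree $N-1$. For a regular gas, we obtain
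\begin{equation}
\frac{\kappa_T}{\kappa_N}-1=\frac{1}{\alpha}\min_Z\int|Z(\ell)|^2\prod_{j=1}^N\frac{q_j^2}{1+q_j^2\ell^2}\,d\sigma(\ell).
\label{eq:kerr}
\end{equation}
The choice $Z=\ell^{N-1}$ gives the $O(\Kn^{2N})$ estimate and, as before, convergence for bounded $q_j$.

For $N=2$, we define $\alpha'$ and $A'$ by $A(q_j)=\alpha'/q_j^2+A'$. Eq.~\ref{eq:Arep} shows that $q^2A(q)$ is nondecreasing, so $A'\geq0$. Then $K^A_{jk}=\alpha'/(q_jq_k)+A'$. The constrained minimum is $\alpha'$, attained for $x_1+x_2=0$, which gives eq.~\ref{eq:k2}.

\subsection{Response to a moving step}

\subsubsection{Reduction to the density propagator}

Let $g=-S'$, which has compact support and unit integral and may be a delta function. We set $u_0=\delta U_0/(mc_T^2)$ and $\epsilon=1/t_f$. Let $G(y,t')$ be the distribution, supported in $t'\geq0$, whose Fourier-Laplace transform is $F(q,s)$. Since $\Phi=0$ at $t=0$ and $\partial_tu=vu_0\,g(z-vt)$, eq.~\ref{eq:Phi} gives
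\begin{equation}
\frac{\delta n(z,t)}{n_0}=-u(z,t)+vu_0\int_0^tdt'\int dy\,G(y,t')\,g(z-vt-y+vt').
\label{eq:duh}
\end{equation}
We define
\begin{equation}
\bar w(\xi)=\int dx\,g(x)\,w(\xi+\epsilon x),\qquad W(\xi)=\int_{-\infty}^\xi\bar w,\qquad\Theta(\tau)=\int_\tau^\infty h.
\end{equation}
For small $\epsilon$, $\bar w=1$ near the origin. Since $w$ has zero integral, $W$ is supported in $|\xi|<\frac12\min(v,|v-c_0|)$. Also $\Theta=1$ for $\tau\leq1/2$ and $\Theta=0$ for $\tau\geq1$.

Let $[\,\cdot\,]_w$ denote the weighted space and time integral in eq.~\ref{eq:N}. From $S(x)=\int_x^\infty g$, we have $[u]_w=u_0W(0)/\epsilon$. In eq.~\ref{eq:duh} we change variables to $\xi=\epsilon y$ and $\tau=\epsilon t'$, which yields
\begin{equation}
\left[\frac{\delta n}{n_0}\right]_w=-\frac{u_0W(0)}{\epsilon}+\frac{vu_0}{\epsilon}\int d\xi\,d\tau\,G_\epsilon\,\varphi,\qquad\varphi(\xi,\tau)=\Theta(\tau)\,\bar w(\xi-v\tau).
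\label{eq:pair}
\end{equation}
Here $G_\epsilon$ has the transform $F_\epsilon(q,s)=\epsilon F(\epsilon q,\epsilon s)=\langle a_1,(\cT+L/\epsilon)^{-1}a_1\rangle$, with $\cT=s+iqV$. By causality, we may cut off $\varphi$ smoothly for $\tau<-1$. Its support and each of its derivatives are then bounded uniformly in $\epsilon$.

\subsubsection{Gradient expansion with remainder}

We use a truncated Hilbert expansion, as in ref.~\cite{Caflisch}. The $3\times3$ matrix $\cT_0=P\cT P$ has determinant $s(s^2+c_0^2q^2)$. Regularity allows us to define
\begin{equation}
\Psi_0=\cT_0^{-1}a_1,\qquad\Psi_{k+1}=-(1-\cT_0^{-1}P\cT)\,L^{-1}Q\cT\Psi_k.
\label{eq:hilb}
\end{equation}
These vectors satisfy $L\Psi_0=0$, $P\cT\Psi_k=\delta_{k0}a_1$ and $L\Psi_{k+1}=-Q\cT\Psi_k$. Therefore
\begin{equation}
(\cT+L/\epsilon)\sum_{k=0}^{r+1}\epsilon^k\Psi_k=a_1+\epsilon^{r+1}Q\cT\Psi_{r+1}.
\end{equation}
Each $\Psi_k$ is a finite combination of fixed vectors of $\cC$. The coefficients are rational functions of $(q,s)$, homogeneous of degree $k-1$, whose denominators are powers of $s(s^2+c_0^2q^2)$. On the line $\mathrm{Re}\,s=1$, these denominators have modulus at least one, and $\|(\cT+L/\epsilon)^{-1}\|\leq1$. With $F_k=\langle a_1,\Psi_k\rangle$, the difference $F_\epsilon-\sum_{k\leq r+1}\epsilon^kF_k$ is thus bounded on this line by $\epsilon^{r+1}$ times a fixed polynomial in $|q|$ and $|s|$. The transform of $e^\tau\varphi$ decreases faster than any power, uniformly in $\epsilon$. Parseval's formula then gives
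\begin{equation}
\int d\xi\,d\tau\,G_\epsilon\,\varphi=\sum_{k=0}^{r+1}\epsilon^kI_k+O(\epsilon^{r+1}),
\label{eq:Ik}
\end{equation}
where $I_k$ is the inverse transform of $F_k$, tested against $\varphi$.

\subsubsection{Cancellation of the higher orders}

We expand $F_k$ in partial fractions in $s$. The result is a homogeneous polynomial in $(q,s)$ of degree $k-1$, absent for $k=0$, plus constant multiples of
\begin{equation}
\frac{(iq)^{l+k-1}}{(s+icq)^l},\qquad l\geq1,\quad c\in\{0,c_0,-c_0\}.
\label{eq:pf}
\end{equation}
The inverse transform of eq.~\ref{eq:pf} is $\tau^{l-1}\partial_\xi^{\,l+k-1}\delta(\xi-c\tau)/(l-1)!$ for $\tau>0$. For each $c$, the point $(c-v)\tau$ leaves the support of $W$ before $\tau=1/2$, so we may set $\Theta=1$. After $l$ integrations by parts, the contribution to $I_k$ is
\begin{equation}
(-1)^{l+k-1}\int_0^\infty d\tau\,\frac{\tau^{l-1}}{(l-1)!}\,W^{(l+k)}\big((c-v)\tau\big)=\frac{(-1)^{k-1}\,W^{(k)}(0)}{(c-v)^l}.
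\label{eq:parts}
\end{equation}
The polynomial part contributes derivatives of $\varphi$ of order $k-1$ at the origin. Both $W'$ and $\varphi$ equal one near the origin, so
\begin{equation}
I_k=0\qquad\text{for all }k\geq2.
\end{equation}
For the two remaining orders, comparing eq.~\ref{eq:parts} with eq.~\ref{eq:pf} at $s=-iqv$ gives
\begin{equation}
I_0=-W(0)\,iqF_0(q,-iqv),\qquad I_1=F_1(q,-iqv).
\end{equation}

To evaluate these, we solve $P(V-v)\zeta=a_1$ for $\zeta=\sum_i\zeta_ia_i$. With $\Delta=c_0^2-v^2$, eq.~\ref{eq:cons} yields
\begin{equation}
\zeta_1=\frac{v^2-b^2}{v\Delta},\qquad\zeta_2=\frac{c_T}{\Delta},\qquad\zeta_3=\frac{b\,c_T}{v\Delta},\qquad QV\zeta=\frac{c_T}{\Delta}X.
\end{equation}
Eqs.~\ref{eq:hilb} and~\ref{eq:X} give $iqF_0=\zeta_1$ and $F_1=\|QV\zeta\|_-^2=c_T^2D(v)/\Delta^2$ at $s=-iqv$. As $1+v\zeta_1=c_T^2/\Delta$, eqs.~\ref{eq:pair} and~\ref{eq:Ik} become
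\begin{equation}
\left[\frac{\delta n}{n_0}\right]_w=-\frac{c_T^2}{\Delta}\,[u]_w+u_0c_T^2\,\frac{vD(v)}{\Delta^2}+O(\epsilon^r).
\end{equation}
This is eq.~\ref{eq:sum}. A symmetric blur of finite range convolves $W$ with a normalized even kernel of width $O(\epsilon)$. Since $W$ is linear near the origin, no $W^{(k)}(0)$ is changed, and the result is the same.

\subsection{Relaxation time example}

When $L$ has a gap on the range of $Q$, we can set $s=0$ in eq.~\ref{eq:Msys} and find $\sigma$ explicitly. Let $\chi=L^{-1}J$, and let $Q'$ project on the orthogonal complement of $a_1,a_2,a_3,J$. The first equation gives $\psi=b\chi/(iqD_\kappa)+\psi'$ with $\psi'=Q'\psi'$. We apply $Q'$ to the second equation, and separately take its inner product with $\chi$. Using parity,
\begin{equation}
Q'(L+iqV)\psi'=Y_0\equiv\Pi-\frac{b}{D_\kappa}QV\chi,\qquad
\phi_3=\frac{b}{q^2D_\kappa}-\frac{\langle V\chi,\psi'\rangle}{D_\kappa}.
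\end{equation}
Hence
\begin{equation}
c_T^2A(q)=\frac{b^2}{q^2D_\kappa}+\big\langle Y_0,[Q'(L+iqV)Q']^{-1}Y_0\big\rangle.
\label{eq:gap}
\end{equation}
If $\Pi$ and $J$ span the range of $Q$, then $Q'VQ'=0$ by parity. In that case $\sigma$ is a single point at $\ell=0$ and $\kappa_2=\kappa_T$. For the models of refs.~\cite{Baird,Li}, $Y_0=\Pi$ and $A=\alpha/q^2+D_\eta/c_T^2$.

Now take a classical gas in units $m=k_BT=\tau_\eta=1$, so that $c_T=1$, $b^2=2/3$ and $q=\Kn$. Here $V=p_z$ and
\begin{equation}
a_3=\frac{p^2-3}{\sqrt6},\qquad\Pi=p_z^2-\frac{p^2}{3},\qquad J=\frac{p_z(p^2-5)}{\sqrt6}.
\end{equation}
The collision operator is the identity on the range of $Q'$, and $LJ=2J/3$. All of the inner products follow from the Gaussian averages
\begin{equation}
\overline{p_z^{2k}\,p^{2l}}=(2k-1)!!\prod_{i=1}^{l}(2k+2i+1).
\end{equation}
We find $D_\eta=4/3$, $D_\kappa=5/2$, $\alpha=4/15$, and
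\begin{equation}
Y_0=2p_z^2-\tfrac15p_z^2p^2-1,\qquad
Y_1\equiv Q'p_zY_0=p_z\left(2p_z^2-\tfrac15p_z^2p^2+\tfrac{12}{25}p^2-\tfrac{21}{5}\right),\qquad Q'p_zY_1=p_zY_1.
\end{equation}
By eq.~\ref{eq:gap}, $\sigma$ is the spectral measure of $Q'p_zQ'$ in the vector $Y_0$. Its moments $\sigma_k=\int\ell^kd\sigma$ are exactly
\begin{equation}
\sigma_0=\|Y_0\|^2=1.76,\qquad\sigma_2=\|Y_1\|^2=5.856,\qquad\sigma_4=\|p_zY_1\|^2=57.2736.
\end{equation}
In eq.~\ref{eq:kerr}, we replace the denominators by one and choose $Z=\ell$ for $N=2$ and $Z=\ell^2-\sigma_2/\sigma_0$ for $N=3$. The resulting coefficients are $\sigma_2/\alpha=21.96$ and $(\sigma_4-\sigma_2^2/\sigma_0)/\alpha<142$, which proves eq.~\ref{eq:ex}.

Finally, we define $\kappa_{\rm app}$ by equating the exact area to $n_0(c_P-c_V)/(\kappa_{\rm app}q^2)+D_\eta/c_T^2$. Then
\begin{equation}
\frac{\kappa_T}{\kappa_{\rm app}}-1=\frac{15}{4}q^2\left[\int\frac{d\sigma}{1+q^2\ell^2}-\frac43\right]\geq\frac{15}{4}q^2\left[\frac{\sigma_0^2}{\sigma_0+\sigma_2q^2}-\frac43\right],
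\end{equation}
by the Cauchy-Schwarz inequality. For small $q$, the middle expression is $8q^2/5+O(q^4)$. For $q^2=0.0247$, $0.0403$ and $0.0766$, the right side exceeds $0.027$, $0.033$ and $0.019$, which are the values quoted in the main text.

\end{document}
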